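\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\Af{\mathcal{A}}
\newcommand\Aff{\operatorname{\mathsf{Aff}}}
\newcommand\Aut{\operatorname{\mathsf{Aut}}}
\newcommand\spec{\operatorname{\mathsf{spec}}}
\newcommand\DL{\mathsf{DL}}
\newcommand\ee{\mathbf e}
\newcommand\kk{\mathbf k}
\newcommand\Ga{\Gamma}
\newcommand\La{\Lambda}
\newcommand\hor{\mathfrak{h}}
\newcommand\Lb{\mathfrak L}
\newcommand\lfr{\mathfrak l}
\newcommand\lle{\preccurlyeq}
\newcommand\OO{\mathcal O}
\newcommand\Ring{\mathcal R}
\newcommand\SF{\mathfrak{S}}
\newcommand\si{\sigma}
\newcommand\tsf{\mathsf{t}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}

\numberwithin{equation}{section}
\newtheoremstyle{stmt}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{note}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
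\theoremstyle{stmt}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{lem}[equation]{Lemma.}
\newtheorem{cor}[equation]{Corollary.}
\theoremstyle{note}
\newtheorem{rmk}[equation]{Remark.}

\begin{document}
\title{Short proofs for horocyclic products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C25, 05C50, 20E22, 20F65}
\keywords{Diestel-Leader graph, Cayley graph, lamplighter group,
isometry group, finiteness properties, pure point spectrum}

\begin{abstract}
Let $\DL(q_1,\dots,q_d)$ be the horocyclic product of $d$ homogeneous trees
with branching numbers $q_i\ge 2$. Suppose that all $q_i$ equal $q$, and that
some commutative ring of order $q$ has $d-1$ elements with invertible
differences. Bartholdi, Neuhauser and Woess proved that $\DL$ is then a Cayley
graph of an explicit group of affine matrices. We derive this theorem from
division of polynomials and the connectedness of $\DL$, by inspecting the
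neighbours of one vertex. No Laurent series, partial fractions or normal forms
are needed. For arbitrary $q_i$, we also give short proofs of their theorems on
the full isometry group and on the pure point spectrum of simple random walk,
and we include a proof that the above groups have type $F_{d-1}$ but not $F_d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $d\ge2$, and let $T_1,\dots,T_d$ be homogeneous trees with degrees
$q_i+1\ge3$, each one hanging down from a fixed end. Thus every vertex $x$ of
$T_i$ has one \emph{predecessor} $x^-$ and $q_i$ \emph{successors}. We write
$x\lle y$, and call $x$ an \emph{ancestor} of $y$, if $x$ equals $y$ or is an
iterated predecessor of $y$. Any two vertices have a common ancestor. Fix
\emph{height} (Busemann) functions $\hor:T_i\to\Z$ with $\hor(x^-)=\hor(x)-1$.
The \emph{horocyclic product}, or \emph{Diestel-Leader graph}, is
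$$
\DL=\DL(q_1,\dots,q_d)=\Bigl\{x=x_1\cdots x_d\in \prod_i T_i :
\sum_i\hor(x_i)=0\Bigr\}.
$$
For $i\ne j$, a \emph{step $x\to y$ of type $(i,j)$} replaces $x_i$ by one of
its successors and $x_j$ by its predecessor, and keeps the other coordinates.
Two vertices are neighbours if there is a step between them. When all $q_i=q$,
we write $\DL_d(q)$.

These graphs go back to {\sc Diestel and Leader}~\cite{DiLe} for $d=2$, and to
{\sc Bartholdi, Neuhauser and Woess}~\cite{BNW} in general. We regard as the
main theorem of~\cite{BNW} its Theorem~3.6, which exhibits $\DL_d(q)$ as a
Cayley graph of a group of affine matrices generalizing the lamplighter group.
Our first purpose is a simpler proof of that theorem, with the same hypotheses,
group and generators. We then treat the theorems of~\cite{BNW} on isometries,
homotopy type and spectrum. No result of~\cite{BNW} is used.

In \S\ref{Cay}, we prove the main theorem. We know of three earlier arguments.
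The original one passes to $d$ rings of Laurent series and matches group elements
with vertices by a decomposition of partial fraction type.
{\sc Amchislavska and Riley}~\cite{AmRi} work with polynomials instead, and
compute the vertex that corresponds to each group element.
{\sc Caprace and Vast}~\cite[\S5]{CaVa} obtain a version over finite fields from
the arithmetic of function fields, quoting the additive decomposition from the
theory of adeles. In each case, algebra is used to show that an \emph{arbitrary}
vertex comes from a group element. Our observation is that this step can be
omitted. To identify the generators, one has to check anyway that they move the
origin to all its neighbours, and in a connected graph this implies
transitivity. Nor is there any need to complete the ring, because cosets of a
chain of subgroups already form a tree. Both principles are standard; for coset
trees see {\sc Serre}~\cite{Se}, and compare with
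{\sc Cornulier, Fisher and Kashyap}~\cite{CFK} for $d=2$. The action itself is
the one of~\cite{BNW}.

In \S\ref{iso}, we determine the isometry group. In~\cite{BNW} this rests on a
description of the vertex links, with separate arguments for $d=2$ and $d\ge3$.
For products of two more general spaces, see
{\sc Caplinger and Levitin}~\cite{CaLe}, who use the boundary at infinity. Here,
one count of common neighbours serves for all $d$.

In \S\ref{complex}, we obtain the homotopy type of the $\DL$ complex and the
finiteness properties of the groups. This section is included for completeness,
and we claim no new method in it. The decomposition into octahedra follows the
outline in~\cite{BNW}. The argument against type $F_d$ is of the kind familiar
from {\sc Bestvina and Brady}~\cite{BeBr} and {\sc Bux}~\cite{Bux}; the latter
covers coefficients in a finite field.

In \S\ref{spectrum}, we show that simple random walk has pure point spectrum.
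For $d=2$ this is due to {\sc Grigorchuk and \.Zuk}~\cite{GrZu},
{\sc Dicks and Schick}~\cite{DiSc} and {\sc Bartholdi and Woess}~\cite{BaWo}.
We arrive at the same eigenfunctions as~\cite{BNW}, but work on the whole direct
product of the trees. The classical Wold decomposition of an isometry then
replaces the density lemma, the orthogonality lemma and the dimension count
of~\cite[\S5]{BNW}.

The other topics of~\cite{BNW}, such as the Poisson boundary and the explicit
eigenvalues for $d=3$, are not considered here.

\section{Cayley graphs}\label{Cay}

Let $\Lb$ be a commutative ring with unit, of order $q\ge2$, and let
$\ell_1,\dots,\ell_{d-1}\in\Lb$ be such that $\ell_i-\ell_j$ is invertible
whenever $i\ne j$. Set
$$
\La_i=\tsf+\ell_i\quad(i<d)\,,\qquad \La_d=1\,,\qquad
\Ring=\Lb[\tsf,\La_1^{-1},\dots,\La_{d-1}^{-1}]\,.
$$
Every element of $\Ring$ is a fraction $A/M$, where $A\in\Lb[\tsf]$ and $M$ is a
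product of factors $\La_i$. Since $M$ is monic, $\Lb[\tsf]$ embeds in $\Ring$
and $\deg(A/M)=\deg A-\deg M$ is well defined, with $\deg 0=-\infty$. Let $\Ga$
be the group of all matrices
\begin{equation}\label{matrix}
g=\begin{pmatrix}u&c\\0&1\end{pmatrix},\qquad
u=\La_1^{k_1}\cdots\La_{d-1}^{k_{d-1}}\,,\quad k_i\in\Z\,,\quad c\in\Ring\,.
\end{equation}
We always put $k_d=-k_1-\dots-k_{d-1}$.

\begin{thm}\label{main}
$\DL_d(q)$ is the Cayley graph of $\,\Ga$ with respect to the set $S$ of all
$$
s_{i,j,b}=\begin{pmatrix}\La_i/\La_j&b/\La_j\\0&1\end{pmatrix},\qquad
i,j\in\{1,\dots,d\}\,,\quad i\ne j\,,\quad b\in\Lb\,.
$$
\end{thm}

As $s_{i,j,b}^{-1}=s_{j,i,-b}$, this is exactly the generating set
of~\cite[Theorem~3.6]{BNW}. We need one lemma on the graph, valid for arbitrary
$q_1,\dots,q_d$, and one on the ring.

\begin{lem}\label{conn}
{\rm (a)} If $x,y\in\DL$ and $x_i=y_i$, then there are $w\in\DL$ and $n\ge0$ such
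that each of $x$ and $y$ is reached from $w$ by $n$ steps with types of the form
$(\,\cdot\,,i)$.

{\rm (b)} $\DL$ is connected.
\end{lem}

\begin{proof}
(a) For $j\ne i$, let $w_j$ be a common ancestor of $x_j$ and $y_j$. The number
$n=\sum_{j\ne i}\bigl(\hor(x_j)-\hor(w_j)\bigr)$ does not change when $x$ is
replaced by $y$. Let $w_i$ be a descendant of $x_i$ at distance $n$. Now move up
from $w_i$ while moving down from the $w_j$ to the $x_j$, respectively the $y_j$.

(b) Steps of type $(2,1)$ lead from any two vertices to vertices with the same
first coordinate, and (a) applies.
\end{proof}

For $n\in\Z$, define additive subgroups of $\Ring$ by
$$
\OO_i^n=\La_i^n\cdot\Lb[\tsf,\La_j^{-1}:j\ne i]\quad(i<d)\,,\qquad
\OO_d^n=\{f\in\Ring:\deg f<-n\}\,.
$$
For each $i$, we have $\OO_i^{n+1}\subset\OO_i^n$ and $\bigcup_n\OO_i^n=\Ring$.

\begin{lem}\label{ring}
{\rm (a)} For $u$ as in \eqref{matrix}, $\;u\,\OO_i^n=\OO_i^{n+k_i}$.

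{\rm (b)} If $j\ne i$, then the elements $b/\La_j$, $b\in\Lb$, lie in $\OO_i^0$
and represent each coset of $\,\OO_i^1$ in $\OO_i^0$ exactly once.

{\rm (c)} $\OO_1^0\cap\dots\cap\OO_d^0=\{0\}$.
\end{lem}

\begin{proof}
(a) If $i<d$, then each $\La_j$ with $j\ne i$ is a unit of the ring $\OO_i^0$.
For $i=d$, note that multiplication by $u$ permutes $\Ring$ and adds $-k_d$ to
all degrees.

(b) Let $i<d$. Substituting $\tsf=-\ell_i$ sends each $\La_j$, $j\ne i$, to a unit
of $\Lb$, and so defines a ring homomorphism $\OO_i^0\to\Lb$. Its kernel is
$\OO_i^1$, since a polynomial vanishes at $-\ell_i$ precisely when it is
divisible by $\La_i$. It maps the elements $b/\La_j$ bijectively onto $\Lb$.

Let $i=d$. If $f\in\OO_d^0$, then $\La_jf=A/M$ with $\deg A\le\deg M$. There is
exactly one $b\in\Lb$ with $\deg(A-bM)<\deg M$, that is, with
$f-b/\La_j\in\OO_d^1$.

(c) Write an element of the intersection as $f=A/M$, with $\deg M$ minimal. If
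$M$ has a factor $\La_i$, $i<d$, then $A=Mf\in\OO_i^1$. Hence $A(-\ell_i)=0$, and
$\La_i$ can be cancelled, a contradiction. So $f$ is a polynomial. Its degree is
negative, whence $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take as the vertices of $T_i$ at height $n$ the cosets $f+\OO_i^n$ in $\Ring$,
the predecessor of such a coset being $f+\OO_i^{n-1}$. By
Lemma~\ref{ring}(a),(b), every vertex has $q$ successors. Any two vertices have a
common ancestor, because the $\OO_i^n$ exhaust $\Ring$. So $T_i$ is the
homogeneous tree with degree $q+1$.

The matrix $g$ of \eqref{matrix} acts on $\Ring$ by $f\mapsto uf+c$. By
Lemma~\ref{ring}(a), it induces an automorphism of $T_i$ that adds $k_i$ to all
heights. Since $\sum_ik_i=0$, we get an action of $\Ga$ on the graph $\DL_d(q)$.
Let $o$ be the vertex with coordinates $o_m=\OO_m^0$. Then
$$
(go)_m=c+\OO_m^{k_m}\,,\qquad m=1,\dots,d\,.
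$$
If $go=o$, then all $k_m=0$, and $c=0$ by Lemma~\ref{ring}(c). Thus
$g\mapsto go$ is injective.

For $g=s_{i,j,b}$ we have $c=b/\La_j$, $\,k_i=1$, $\,k_j=-1$, and $k_m=0$
otherwise. By Lemma~\ref{ring}(b), $(go)_m=o_m$ for $m\ne i,j$, and $(go)_i$
runs through the successors of $o_i$ as $b$ runs through $\Lb$. Also,
$c=u\cdot b/\La_i\in u\,\OO_j^0=\OO_j^{-1}$, so that $(go)_j=o_j^-$. Therefore
$So$ is the set of neighbours of $o$.

Consequently, for every $g\in\Ga$, the neighbours of $go$ are the vertices $gso$,
$s\in S$. In particular, the orbit $\Ga o$ contains all neighbours of its points,
and by Lemma~\ref{conn}(b) it is the whole graph. So $g\mapsto go$ is a bijection
under which the pairs $\{g,gs\}$ correspond to the edges. As the graph is
connected, $S$ generates $\Ga$.
\end{proof}

\begin{cor}\label{rings}
If $d\le3$, or if $q=p_1\cdots p_r$ with prime powers $p_\iota\ge d-1$, then
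$\DL_d(q)$ is a Cayley graph of a metabelian group.
\end{cor}

\begin{proof}
In the first case, take $\Lb=\Z/q\Z$ and $\ell_i=i-1$; for $d=2$ this gives
$\Ga=(\Z/q\Z)\wr\Z$. In the second case, take
$\Lb=\mathbb F_{p_1}\times\dots\times\mathbb F_{p_r}$ and elements $\ell_i$ that
are pairwise distinct in every component.
\end{proof}

\begin{rmk}
Finiteness of $\Lb$ played no role. The proof therefore also gives the extension
to trees of infinite degree in~\cite{AmRi}, although not the explicit coordinates
computed there. Partial fractions come out as a by-product: restricted to the
matrices with $u=1$, the bijection $g\mapsto go$ is the natural map
$\Ring\to\bigoplus_i\Ring/\OO_i^0$.
\end{rmk}

\section{The isometry group}\label{iso}

From now on, $q_1,\dots,q_d\ge2$ are arbitrary. Let $\Aff(T_i)$ be the group of
bijections of $T_i$ that commute with $x\mapsto x^-$. Each of its elements $g_i$
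adds a constant $\hor(g_i)$ to all heights. The group
$$
\Af=\Bigl\{g_1\cdots g_d\in\prod_i\Aff(T_i):\sum_i\hor(g_i)=0\Bigr\}
$$
acts transitively on $\DL$. Identify trees of equal degree, and let $\SF$ be the
group of permutations $\si$ of $\{1,\dots,d\}$ with $q_{\si(i)}=q_i$ for all $i$.
It acts on $\DL$ by $(\si x)_{\si(i)}=x_i$.

\begin{thm}\label{full}
$\Aut(\DL)=\SF\ltimes\Af$. With the topology of pointwise convergence, this group
is amenable, and it is unimodular exactly when $q_1=\dots=q_d$.
\end{thm}

Call two distinct vertices $x,x'$ of $\DL$ \emph{$i$-siblings} if they differ
only in coordinate $i$, where $x_i$ and $x_i'$ have the same predecessor. Call
them \emph{siblings} if this holds for some $i$. Siblings are not adjacent, and
the next lemma shows that isometries map siblings to siblings.

\begin{lem}\label{sib}
Two distinct, non-adjacent vertices $x,x'$ are siblings if and only if they have
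at least $2(d-1)$ common neighbours.
\end{lem}

\begin{proof}
If they are $j$-siblings, then each of the $\sum_{i\ne j}q_i\ge2(d-1)$ steps from
$x$ with a type $(\,\cdot\,,j)$ leads to a neighbour of $x'$.

Suppose that they are not siblings, and consider the disjoint sets
$$
I=\{m:x_m\lle x_m'\,,\;x_m\ne x'_m\}\quad\text{and}\quad
J=\{m:x_m\not\lle x_m'\}\,.
$$
Let $x\to y\to x'$ be steps of types $(i,j)$ and $(k,l)$. Then $I\subset\{i,k\}$
and $J\subset\{j,l\}$. If $l=i$, then $x'$ would be a neighbour of $x$ (when
$k\ne j$), or else $x$ itself or a sibling (when $k=j$). So $l\ne i$, and
$y_i\lle x_i'$. Hence $i\in I$, and $y$ is determined by $x$, $x'$ and $(i,j)$.
Moreover $j\in J$: otherwise $x_j'=x_j$ and $k=j$, so that $x\to x'$ would be a
step of type $(i,l)$. Thus the number of common neighbours is at most
$|I|\,|J|\le\min\{4,d^2/4\}<2(d-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
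Let $g\in\Aut(\DL)$. An $i$-sibling of $x$ and a different $k$-sibling of $x$ are
siblings of each other precisely when $i=k$. Hence there is a permutation $\si_x$
such that $g$ maps the $q_i-1$ vertices that are $i$-siblings of $x$ onto the
$\si_x(i)$-siblings of $gx$. Comparing cardinalities, $\si_x\in\SF$.

The type of a step is determined by the heights of the coordinates of its
endpoints. Furthermore,
\begin{equation}\label{det}
\text{in a step $x\to y$ of type $(i,j)$, $\;y_m$ determines $x_m$ for each
$m\ne j$.}
\end{equation}
Fix such a step. By \eqref{det}, the siblings of $x$ adjacent to $y$ are exactly
its $j$-siblings. Symmetrically, the siblings of $y$ adjacent to $x$ are its
$i$-siblings. Therefore $gx\to gy$ has type $\bigl(\si_y(i),\si_x(j)\bigr)$, and
in particular $\si_y(i)\ne\si_x(j)$.

For $k\ne i,j$, change $x_k=y_k$ so as to get adjacent $k$-siblings $x'$ of $x$
and $y'$ of $y$. The steps $gx\to gy$ and $gx'\to gy'$ have the same type. Their
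initial points differ in the coordinate $\si_x(k)\ne\si_x(j)$, and by \eqref{det}
so do their terminal points. This means that $\si_y(k)=\si_x(k)$. Together with
$\si_y(i)\ne\si_x(j)$, it gives $\si_y=\si_x$. By connectedness, $\si_x=\si$ does
not depend on $x$.

The map $g\mapsto\si$ is a homomorphism that is the identity on $\SF$ and trivial
on $\Af$. Let $g$ be in its kernel, so that $g$ preserves types. If $x_i=y_i$,
take $w$ and $n$ from Lemma~\ref{conn}(a). Then both $(gx)_i$ and $(gy)_i$ are the
$n$-th predecessor of $(gw)_i$. So $(gx)_i=g_ix_i$ for a map $g_i:T_i\to T_i$.
This map commutes with taking predecessors, since $g$ preserves types, and it is
bijective, since the same reasoning applies to $g^{-1}$. Thus $g\in\Af$, and
$\Aut(\DL)=\SF\ltimes\Af$.

As $\Af$ is open and has finite index, it suffices to prove the remaining
statements for $\Af$. Fix $o\in\DL$. The elements with all $\hor(g_i)=0$ form a
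normal subgroup with abelian quotient. It is the increasing union, over $n$, of
the compact open subgroups that fix the $n$-th predecessor of every $o_i$. So
$\Af$ is amenable.

Let $\DL^+=\{z\in\prod_iT_i:\sum_i\hor(z_i)=1\}$, and let $\pi_i:\DL^+\to\DL$
replace $z_i$ by $z_i^-$. This map is $\Af$-equivariant and $q_i$-to-one, and the
stabilizer of $z$ has index $q_i$ in that of $\pi_iz$. The edges of $\DL$ are the
pairs $\{\pi_iz,\pi_jz\}$ with $i \ne j$. Hence the vertex stabilizers all have
the same left Haar measure if and only if all $q_i$ agree. Since they are the
conjugates of one compact open subgroup, this is equivalent to unimodularity.
\end{proof}

The maps $\pi_i$ also give a direct proof of the following; compare with the
counting argument of {\sc Woess}~\cite[\S1]{Wo} for $d=2$.

\begin{cor}
If a group $G$ acts on the graph $\DL$ with finitely many orbits and finite vertex
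stabilizers, in particular if $\,\DL$ is a Cayley graph, then $q_1=\dots=q_d$.
\end{cor}

\begin{proof}
After passing to a subgroup of finite index, $G$ acts through $\Af$. Applying the
orbit formula to $G_x$ acting on $\pi_i^{-1}(x)$, we get for every $i$
$$
\sum_{z\in G\backslash\DL^+}\frac1{|G_z|}
=q_i\sum_{x\in G\backslash\DL}\frac1{|G_x|}\,.
$$
The two sums are finite, positive and independent of $i$.
\end{proof}

\section{The $\DL$ complex}\label{complex}

In this section the $T_i$ are metric trees, and $\hor$ is extended linearly to
the edges. A \emph{line} is a subset of $T_i$ which $\hor$ maps isometrically
onto $\R$. A \emph{fork} is a union of two distinct lines; below its
\emph{branch point} it has two \emph{prongs}. If each $U_i\subset T_i$ is a union
of lines, set
$$
X(U_1,\dots,U_d)=\Bigl\{x\in\prod_iU_i:\sum_i\hor(x_i)=0\Bigr\}.
$$
This is a $(d-1)$-dimensional cell complex, whose cells are slices of the cubes of
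$\prod_iU_i$. The \emph{$\DL$ complex} is $X=X(T_1,\dots,T_d)$, with $1$-skeleton
$\DL$. We note that
\begin{equation}\label{line}
\text{if some $U_i$ is a line, then $X(U_1,\dots,U_d)$ is contractible,}
\end{equation}
because forgetting $x_i$ is then a homeomorphism onto a product of trees.

\begin{lem}\label{fork}
Let $Y_i\subset T_i$ be forks with branch points $b_i$, and $N=-\sum_i\hor(b_i)$.
If $N\le0$, then $X(Y_1,\dots,Y_d)$ is contractible. If $N>0$, it deformation
retracts to the \emph{octahedron} where $\hor(x_i)\ge\hor(b_i)$ for all $i$, and
this is a $(d-1)$-sphere.
\end{lem}

\begin{proof}
A point is given by the numbers $t_i=\hor(x_i)-\hor(b_i)$, whose sum is $N$, and
by a prong for each $i$ with $t_i>0$. Move each $t_i$ linearly to $N/d$ if
$N\le0$, and to $Nt_i^+/\sum_jt_j^+$ if $N>0$, where $t^+=\max\{t,0\}$. A
non-positive $t_i$ never becomes positive, so keeping the prongs yields a
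continuous deformation. Giving opposite signs to the two prongs of each fork
identifies the octahedron with $\{s\in\R^d:\sum_i|s_i|=N\}$.
\end{proof}

Label the edges below each vertex of $T_i$ by $0,\dots,q_i-1$, so that one line
carries only zeros. The lines with finitely many non-zero labels cover $T_i$. List
them as $\lfr_0,\lfr_1,\dots$ by non-decreasing \emph{weight}
$\sum_k(1+|k|)a_k$, where $a_k$ is the label between heights $k$ and $k+1$. For
$n\ge1$, let $\lfr_n^*$ be the line whose labels arise from those of $\lfr_n$ by
lowering the last non-zero one by $1$. Call the fork $\lfr_n\cup\lfr_n^*$
\emph{basic}. The line $\lfr_n^*$ has smaller weight than $\lfr_n$, while every
other listed line through the last non-zero edge of $\lfr_n$ has larger weight.
Hence
\begin{equation}\label{meet}
(\lfr_n\cup\lfr_n^*)\cap(\lfr_0\cup\dots\cup\lfr_{n-1})=\lfr_n^*\,.
\end{equation}

\begin{thm}\label{wedge}
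$X$ is homotopy equivalent to a countably infinite wedge of $(d-1)$-spheres,
namely of the octahedra given by the $d$-tuples of basic forks with $N>0$.
\end{thm}

These are the basic octahedra of~\cite{BNW}, normalized so that all labels after
the first edge of each prong are zero.

\begin{proof}
Fix $U=(U_2,\dots,U_d)$. By \eqref{line} and \eqref{meet}, $X(T_1,U)$ arises from
the contractible complex $X(\lfr_0,U)$ by successively attaching the connected
complexes $X(\lfr_n\cup\lfr_n^*,U)$ along their contractible subcomplexes
$X(\lfr_n^*,U)$. Up to homotopy, each such gluing is a wedge sum. So the
inclusions induce a homotopy equivalence
$$
\bigvee_{n\ge1}X(\lfr_n\cup\lfr_n^*,U)\longrightarrow X(T_1,U)\,;
$$
one passes to the infinite union by compactness of spheres and Whitehead's
theorem. Do this in each of the $d$ coordinates in turn, and apply
Lemma~\ref{fork}.
\end{proof}

Recall that a group has \emph{type $F_n$} if it has a classifying space with
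finite $n$-skeleton. This property is shared by a group and its subgroups of
finite index, and it holds if the group acts on an $(n-1)$-connected complex,
freely on the cells and with finitely many orbits of cells; see
{\sc Geoghegan}~\cite[\S7.2]{Ge}. If $G$ has type $F_d$ and
$C_{d-1}\to\dots\to C_0\to\Z\to0$ is exact, with the $C_k$ finitely generated
free $\Z G$-modules, then the kernel of $C_{d-1}\to C_{d-2}$ is finitely
generated; see {\sc Brown}~\cite[VIII.4.3]{Br}.

\begin{cor}
A group with Cayley graph $\DL_d(q)$ has type $F_{d-1}$, but not $F_d$. In
particular, the group of Theorem~\ref{main} is finitely presented when $d\ge3$.
\end{cor}

\begin{proof}
By Theorem~\ref{full}, we may replace the group by its intersection $G$ with
$\Af$. Then $G$ acts on $X$ with finitely many orbits of cells. An element that
preserves a cell has all $\hor(g_i)=0$. It fixes the vertices of that cell, since
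they are distinguished by the heights of their coordinates, and so it is trivial.
By Theorem~\ref{wedge}, $X$ is $(d-2)$-connected, whence $G$ has type $F_{d-1}$.

If $G$ had type $F_d$, then $H_{d-1}(X)$ would be a finitely generated
$\Z G$-module. As an abelian group, it would be generated by cycles whose supports
have diameter at most some $\delta$ in every coordinate. Choose forks $Y_i$ with
$N>d\delta$. Retract $T_i$ onto $Y_i$, preserving heights, by folding everything
below the first edge of one prong onto that prong, and the remaining branches
onto the other line. These maps do not increase distances, and they define a
retraction $r:X\to X(Y_1,\dots,Y_d)$.

Take one of the generating cycles and a point $x$ in its support. For some $i$ we
have $\hor(x_i)-\hor(b_i)\ge N/d>\delta$, so the $i$-th coordinate of the image of
the cycle stays in a single prong. By \eqref{line}, $r$ kills its homology class.
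But $r$ maps $H_{d-1}(X)$ onto
$H_{d-1}\bigl(X(Y_1,\dots,Y_d)\bigr)\cong\Z$, a contradiction.
\end{proof}

\section{The spectrum}\label{spectrum}

We return to the trees as vertex sets. The degree of $\DL$ is
$D=(d-1)\sum_iq_i$, and the operator of simple random walk on $\ell^2(\DL)$ is
$Pf(x)=\frac1D\sum_{y\sim x}f(y)$. For $N\in\Z$, let
$$
B_N=\Bigl\{\kk\in\Z^d:k_1,\dots,k_d\ge1\,,\;\sum_ik_i=N\Bigr\},
$$
a finite set which is non-empty when $N\ge d$. Let $Q_N$ be the symmetric matrix
over $B_N$ with entry $\sqrt{q_iq_j}/D$ at each position
$(\kk,\kk-\ee_i+\ee_j)$, $i\ne j$, and $0$ elsewhere. Here $\ee_i$ is the $i$-th
unit vector. Up to a translation of the index set, this is the matrix $Q_N$
of~\cite[\S5]{BNW}.

\begin{thm}\label{pp}
In a suitable orthonormal basis of finitely supported functions, $P$ is the direct
sum of the matrices $Q_N$, $N\ge d$, each repeated infinitely often. Hence
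$\ell^2(\DL)$ has an orthonormal basis of finitely supported eigenfunctions of
$P$. The set of eigenvalues is $\bigcup_N\spec(Q_N)$, each has infinite
multiplicity, and $\spec(P)$ is the closure of this set.
\end{thm}

On $\ell^2(T_i)$, consider the mutually adjoint operators
$$
V_if(x)=q_i^{-1/2}f(x^-)\quad\text{and}\quad
V_i^*f(x)=q_i^{-1/2}\sum_{y:\,y^-=x}f(y)\,.
$$
We have $V_i^*V_i=I$. For each $a\in T_i$, choose $q_i-1$ orthonormal functions
$\varphi$ that are supported by the successors of $a$ and have sum $0$, and write
$\hor(\varphi)=\hor(a)$. Together, these functions form an orthonormal basis
$\Phi_i$ of $\ker V_i^*$. The next lemma is the Wold decomposition of $V_i$, see
{\sc Sz.-Nagy and Foia\c s}~\cite[\S I.1]{NaFo}. The resulting basis is a Haar
system on each level of the tree.

\begin{lem}\label{wold}
The functions $V_i^{k-1}\varphi$, where $\varphi\in\Phi_i$ and $k\ge1$, form an
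orthonormal basis of $\ell^2(T_i)$. The support of $\,V_i^{k-1}\varphi$ is finite
and lies at height $\hor(\varphi)+k$.
\end{lem}

\begin{proof}
We drop the index $i$. The supports are as stated by the definition of $V$, and
orthonormality follows from $V^*V=I$ and $V^*\varphi=0$. For completeness, note
that $I-VV^*$ maps into $\ker V^*$, and that
$$
\delta_x=\sum_{k=0}^{n-1}V^k(I-VV^*)V^{*k}\delta_x+V^nV^{*n}\delta_x\,.
$$
The last term has norm $q^{-n/2}$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pp}]
By Lemma~\ref{wold}, the products
$$
f_{\varphi,\kk}(x)=\prod_i\bigl(V_i^{k_i-1}\varphi_i\bigr)(x_i)\,,\qquad
\varphi\in\Phi_1\times\dots\times\Phi_d\,,\quad k_1,\dots,k_d\ge1\,,
$$
form an orthonormal basis of $\ell^2(T_1\times\dots\times T_d)$. Set
$N(\varphi)=-\sum_i\hor(\varphi_i)$. The finite support of $f_{\varphi,\kk}$ is
contained in $\DL$ if $\kk\in B_{N(\varphi)}$, and is disjoint from $\DL$
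otherwise. So the functions of the first kind are an orthonormal basis of
$\ell^2(\DL)$.

Let $V_i$ act on the $i$-th variable. Sorting the steps by type, we have on
$\ell^2(\DL)$
$$
P=\frac1D\sum_{i\ne j}\sqrt{q_iq_j}\;V_i^*V_j\,.
$$
Now $V_i^*V_jf_{\varphi,\kk}$ equals $f_{\varphi,\kk-\ee_i+\ee_j}$ if $k_i>1$,
and $0$ if $k_i=1$. Thus, for fixed $\varphi$, the operator $P$ acts on the span
of the $f_{\varphi,\kk}$, $\kk\in B_{N(\varphi)}$, by the matrix
$Q_{N(\varphi)}$. Every value of $N$ occurs for infinitely many $\varphi$. The
basis of eigenfunctions consists of the sums $\sum_\kk\psi(\kk)f_{\varphi,\kk}$,
where $\psi$ runs through an orthonormal eigenbasis of $Q_{N(\varphi)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AmRi} Amchislavska, M., and Riley, T.: \emph{Lamplighters, metabelian
groups, and horocyclic products}, Enseign. Math. {\bf 61} (2015) 373--415.

\bibitem{BNW} Bartholdi, L., Neuhauser, M., and Woess, W.: \emph{Horocyclic
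products of trees}, J. Eur. Math. Soc. {\bf 10} (2008) 771--816;
arXiv:math/0601417.

\bibitem{BaWo} Bartholdi, L., and Woess, W.: \emph{Spectral computations on
lamplighter groups and Diestel-Leader graphs}, J. Fourier Anal. Appl. {\bf 11}
(2005) 175--202.

\bibitem{BeBr} Bestvina, M., and Brady, N.: \emph{Morse theory and finiteness
properties of groups}, Invent. Math. {\bf 129} (1997) 445--470.

\bibitem{Br} Brown, K. S.: \emph{Cohomology of Groups}, Graduate Texts in Math.
{\bf 87}, Springer, 1982.

\bibitem{Bux} Bux, K.-U.: \emph{Finiteness properties of soluble arithmetic groups
over global function fields}, Geom. Topol. {\bf 8} (2004) 611--644.

\bibitem{CaLe} Caplinger, N., and Levitin, D. N.: \emph{Groups acting on
horocyclic products}, arXiv:2511.16809 (2025).

\bibitem{CaVa} Caprace, P.-E., and Vast, J.: \emph{Ascending chains of irreducible
lattices, bi-reversible automata and affine arithmetic groups},
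arXiv:2607.14856 (2026).

\bibitem{CFK} Cornulier, Y., Fisher, D., and Kashyap, N.: \emph{Cross-wired
lamplighter groups}, New York J. Math. {\bf 18} (2012) 667--677.

\bibitem{DiSc} Dicks, W., and Schick, T.: \emph{The spectral measure of certain
elements of the complex group ring of a wreath product}, Geom. Dedicata {\bf 93}
(2002) 121--137.

\bibitem{DiLe} Diestel, R., and Leader, I.: \emph{A conjecture concerning a limit
of non-Cayley graphs}, J. Algebraic Combin. {\bf 14} (2001) 17--25.

\bibitem{Ge} Geoghegan, R.: \emph{Topological Methods in Group Theory}, Graduate
Texts in Math. {\bf 243}, Springer, 2008.

\bibitem{GrZu} Grigorchuk, R. I., and \.Zuk, A.: \emph{The lamplighter group as a
group generated by a 2-state automaton, and its spectrum}, Geom. Dedicata
{\bf 87} (2001) 209--244.

\bibitem{Se} Serre, J.-P.: \emph{Trees}, Springer, 1980.

\bibitem{NaFo} Sz.-Nagy, B., and Foia\c s, C.: \emph{Harmonic Analysis of
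Operators on Hilbert Space}, North-Holland, 1970.

\bibitem{Wo} Woess, W.: \emph{What is a horocyclic product, and how is it related
to lamplighters?}, Internat. Math. Nachrichten {\bf 224} (2013);
arXiv:1401.1976.

\end{thebibliography}
\end{document}
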